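# How sharp are the Reynolds-number estimates for shell models?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shell models of turbulence are globally regular, and the time averages of their velocity derivatives can be bounded in terms of the Reynolds number. Vincenzi and Gibbon showed that the analogue $H_n$ of $\|\nabla^n\boldsymbol u\|_2^2$ satisfies $\langle H_n^{2/(n+1)}\rangle\leqslant\hat c_nRe^3$, with constants that grow exponentially in $n$. This paper finds the optimal form of that estimate. All derivatives are controlled at once by a single time-dependent wavenumber, and the constants grow only like a power of $n$. When the model has a positive second invariant that weights the small scales, $Re^3$ is replaced by a smaller power, or by $Re^3/\ln Re$ in the borderline case. Steady solutions attain the resulting dependence on $Re$ whenever the interaction coefficients satisfy $bc\neq0$. If the shell ratio is at least the square root of the golden ratio, they attain the dependence on $n$ as well.

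## 1. Introduction

In a turbulent flow, the cascade that starts at the forcing wavenumber $k_f$ ends where viscosity overcomes the nonlinearity. Dimensional arguments place this point at $k_fRe^{3/4}$ for a cascade of energy [1] and at $k_fRe^{1/2}$ for a cascade of enstrophy [2]. Mathematically, the smallest active scales are detected by high-order derivatives of the velocity. For the three-dimensional ($3D$) Navier–Stokes equations (NSEs), the time averages of these derivatives were bounded by Foias, Guillopé and Temam [3], but the bounds allow scales much smaller than Kolmogorov's.

More can be proved for shell models [4], which keep one complex amplitude $u_j$ for each wavenumber $k_j=k_0\lambda^j$. For the 'Sabra' model [5], Vincenzi and Gibbon [6] considered $H_{n,m}=\sum_jk_j^{2nm}|u_j|^{2m}$ and showed that, for $n,m\geqslant1$ and $Re\gg1$,

$$\Big\langle H_{n,m}^{\frac{2}{m(n+1)}}\Big\rangle_T\leqslant\hat c_n\,\nu^{\frac4{n+1}}k_f^4\,Re^3+O(T^{-1}).\tag{1}$$

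Here $\nu$ is the viscosity and $\langle\cdot\rangle_T$ is the average over $[0,T]$. They later extended the comparison with the NSEs to moments of the spectrum and of the vorticity [7, 8].

Estimate (1) leaves three questions open. Its constants come from an induction on $n$ and grow exponentially. Its exponents ignore the interaction coefficients $a,b,c$, although the nature of the cascade depends on them [9]. Finally, the evidence in [6] that it is attained is numerical.

Let $\varphi=(1+\sqrt5)/2$ and $\sigma=\min(2,\log_\lambda\varphi)$. The main result of this paper is that every solution satisfies

$$\Big\langle\sup_{n,m}\;n^{-\frac4\sigma}\,\nu^{-\frac4{n+1}}H_{n,m}^{\frac{2}{m(n+1)}}\Big\rangle_T\leqslant Ck_d^4+O(T^{-1}),\tag{2}$$

where, at large $Re$,

$$\Big(\frac{k_d}{k_f}\Big)^4\asymp\begin{cases}Re^{6/(2+\alpha)}&\text{if }c/a=\lambda^{-2\alpha}\text{ with }\alpha>0,\\ Re^3/\ln Re&\text{if }c=a,\\ Re^3&\text{otherwise.}\end{cases}\tag{3}$$

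The supremum is over all real $m\geqslant1$ and $n\geqslant1$, with $n\geqslant1+\alpha$ in the first case. For $bc\neq0$ the dependence on $Re$ cannot be improved. If also $\lambda\geqslant\sqrt\varphi$, then (2) is attained, up to a constant, simultaneously in $n$, $m$ and $Re$. This includes the parameters and the first-shell forcing of the simulations in [6].

Several ingredients have precedents. Constantin, Levant and Titi [10] proved Gevrey regularity with the index $\log_\lambda\varphi$ by the method of Foias and Temam [11]. Their radius is controlled through the supremum in time of the enstrophy, as in the work of Doering and Titi on the NSEs [12], whereas (2) requires control by its mean. Time-dependent dissipation wavenumbers were used for the NSEs by Cheskidov and Shvydkoy [13]. Steady cascades of the GOY model were studied numerically and asymptotically in [14, 15, 16]. The triple products, the period-three structure and the Fibonacci decay used below all appear in those studies. For the dyadic model, which has nearest-neighbour interactions only, Cheskidov and Friedlander [17] proved a dissipation anomaly by analysing the steady state.

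The paper proceeds as follows. Section 2 sets out the model. Section 3 estimates a weighted dissipation rate. In section 4, a comparison argument places the whole spectrum under a moving envelope, from which (2) follows. Section 5 constructs the steady solutions that attain the bounds, and section 6 collects the results.

## 2. The 'Sabra' shell model

The equations are

$$\dot u_j=\mathrm i\big(ak_{j+1}u_{j+1}^*u_{j+2}+bk_ju_{j+1}u_{j-1}^*-ck_{j-1}u_{j-1}u_{j-2}\big)-\nu k_j^2u_j+f_j,\qquad j\geqslant1,\tag{4}$$

with $u_0=u_{-1}=0$, $\lambda>1$, and real coefficients such that $a+b+c=0$. As in [6], the force is constant in time and vanishes unless $k_f\leqslant k_j\leqslant k_{\max}$. Its $\ell^2$-norm is $|f|>0$.

For initial data of finite energy $E=\sum_j|u_j|^2$, there is a unique global solution. Its energy is bounded, and it is Gevrey regular after the initial time [10, Theorems 2–5]. In particular, every $H_n\equiv H_{n,1}$ is then finite and continuous. We let the solution start at a time $-t_0<0$, so that the averages over $[0,T]$ exclude the initial instant.

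The Reynolds and Grashof numbers are $Re=\langle E\rangle_T^{1/2}/\nu k_f$ and $Gr=|f|/\nu^2k_f^3$. We assume $Re\geqslant1$ and from now on use units in which $\nu=k_f=1$. Constants $C$ depend only on $a,b,\lambda$ and $k_{\max}/k_f$, and $X\asymp Y$ means $C^{-1}Y\leqslant X\leqslant CY$. The $O(T^{-1})$ terms may depend on the solution, but not on $n$ or $m$.

Each norm defines a wavenumber,

$$\kappa_{n,m}=H_{n,m}^{\frac1{2m(n+1)}},\qquad\kappa_{n,\infty}=\Big(\sup_jk_j^n|u_j|\Big)^{\frac1{n+1}},\tag{5}$$

and $\kappa_{n,m}\leqslant\kappa_{n,1}$ for $1\leqslant m\leqslant\infty$. Estimate (1) reads $\langle\kappa_{n,m}^4\rangle_T\leqslant\hat c_nRe^3+O(T^{-1})$.

The three cases in (3) are handled together by means of a weight $W$ and an exponent $\beta$:

$$\begin{aligned}&W(k)=\max(1,k)^{2\alpha},&&\beta=2\alpha,&&\text{if }c/a=\lambda^{-2\alpha},\ \alpha>0;\\&W(k)=1+\ln\max(1,k),&&\beta=1,&&\text{if }c=a;\\&W(k)=1,&&\beta=0,&&\text{otherwise.}\end{aligned}\tag{6}$$

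In each case

$$1\leqslant W(k)\leqslant W(\xi k)\leqslant\xi^\beta W(k)\qquad(k>0,\ \xi\geqslant1).\tag{7}$$

We put $\chi(k)=k^4W(k)$ and define $k_d$ by $\chi(k_d)=Re^3$, which gives (3).

## 3. The time-averaged dissipation rate

Consider the weighted dissipation rate $\Omega$ and its forced version $S$:

$$\Omega=\sum_jW(k_j)k_j^2|u_j|^2,\qquad S=\Omega+W(k_{\max})\big(k_{\max}^4+k_{\max}|f|\big).\tag{8}$$

They are estimated by the method of Doering and Foias [18]. For $W=1$ this was done in [6], and the weighted case follows the treatment of the $2D$ NSEs by Alexakis and Doering [19].

**Theorem 1.** *Every solution satisfies $Gr\leqslant CRe^2+O(T^{-1})$ and $\langle S\rangle_T\leqslant CRe^3+O(T^{-1})$.*

*Proof.* Multiply (4) by $f_j^*/|f|$, sum over $j$ and average. The time derivative contributes $O(T^{-1})$, the viscous term at most $k_{\max}^2Re$, and the nonlinear term at most $Ck_{\max}Re^2$. This proves the first bound.

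With $\Delta_j=k_j\operatorname{Re}(\mathrm iu_{j-1}^*u_j^*u_{j+1})$, the nonlinear contribution to $\frac12\frac{d}{dt}|u_j|^2$ is $a\Delta_{j+1}+b\Delta_j+c\Delta_{j-1}$. It therefore cancels from $\sum_jw_j|u_j|^2$ whenever $aw_{j-1}+bw_j+cw_{j+1}=0$. This holds for $w_j=1$, for $w_j=k_j^{2\alpha}$ in the first case of (6), and for $w_j=\ln k_j$ in the second. These sequences are bounded below and $E$ is bounded, so

$$\Big\langle\sum_jw_jk_j^2|u_j|^2\Big\rangle_T\leqslant C|f|Re+O(T^{-1})\leqslant CRe^3+O(T^{-1}).$$

To conclude, use $W(k)\leqslant1+k^{2\alpha}$ in the first case and $k^2W(k)\leqslant k^2+k^2\ln k+1$ in the second. ∎

## 4. High-order velocity derivatives

### 4.1. An envelope for the spectrum

An induction on $n$ loses a factor at each step. We avoid it by bounding every shell directly.

**Theorem 2.** *Let $r\geqslant1$. For every solution there is a continuous function $K(t)\geqslant k_{\max}$ such that, for all $j\geqslant1$ and $t\geqslant0$,*

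$$k_j|u_j|\leqslant K^2\,(k_j/K)^{-\beta}\exp\big[-(k_j/K)^\sigma\big],\tag{9}$$

*and*

$$\langle\chi(K)^r\rangle_T\leqslant C_r\langle S^r\rangle_T+O(T^{-1}).\tag{10}$$

*Proof.* Let $y_j=k_j|u_j|$ and $A=\max(|a|\lambda^{-2},|b|,|c|\lambda^2)$. Wherever $y_j>0$,

$$\dot y_j\leqslant-k_j^2y_j+A\,(y_{j-2}y_{j-1}+y_{j-1}y_{j+1}+y_{j+1}y_{j+2})+k_j|f_j|.\tag{11}$$

Let $Z=K^2$ solve

$$\dot Z=Z^2\Big[-\frac14+B\Big(\frac{S}{\chi(K)}\Big)^r\Big],\qquad Z(-t_0/2)=Z_1\geqslant k_{\max}^2,\tag{12}$$

where $B\geqslant1$ is fixed below. Since $S\geqslant\chi(k_{\max})$, we have $K\geqslant k_{\max}$ at all later times. Write $\xi_j=k_j/K$ and denote the right-hand side of (9) by $Y_j$. Then

$$\dot Y_j=\Big(1+\frac\beta2+\frac\sigma2\xi_j^\sigma\Big)\frac{\dot Z}{Z}\,Y_j.\tag{13}$$

We claim that, for small $\varepsilon>0$ and all sufficiently large $Z_1$,

$$y_j<Y_j+\varepsilon k_j^2\qquad(j\geqslant1,\ t\geqslant-t_0/2).\tag{14}$$

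Because $E$ is bounded, only finitely many $j$ can ever violate (14). Hence it holds initially if $Z_1$ is large. If it fails later, there is a first time at which equality holds for some $j$, and then $\dot y_j\geqslant\dot Y_j$. Fix $\xi_0\geqslant\lambda^2$ such that $\xi_0^2\geqslant\max(1+\beta/2,\,12A\lambda^\beta,\,48A\lambda^4)$. There are two cases.

*(i) $\xi_j\geqslant\xi_0$.* Here $f_j=0$. Since $\sigma\leqslant2$ and $\dot Z\geqslant-Z^2/4$, equation (13) gives $\dot Y_j\geqslant-\frac12k_j^2Y_j$. For each product $y_iy_l$ in (11) we have $\xi_i,\xi_l\geqslant1$. We also have $\xi_i^\sigma+\xi_l^\sigma\geqslant\xi_j^\sigma$, because $\lambda^\sigma\leqslant\varphi$. Thus $Y_i,Y_l\leqslant K^2$ and $Y_iY_l\leqslant\lambda^\beta K^2Y_j$, so that

$$y_iy_l\leqslant\lambda^\beta K^2Y_j+2\lambda^4\varepsilon K^2k_j^2+\lambda^6\varepsilon^2k_j^4.$$

If $24A\lambda^6\varepsilon\leqslant1$, the nonlinear term in (11) is at most $\frac14k_j^2(Y_j+\varepsilon k_j^2)=\frac14k_j^2y_j$. Hence $\dot y_j\leqslant-\frac34k_j^2y_j<\dot Y_j$, a contradiction.

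*(ii) $\xi_j<\xi_0$.* Put $\gamma=\xi_0^{-\beta}\exp(-\xi_0^\sigma)$. By (7), $W(K)\leqslant(\xi_0/\xi_j)^\beta W(k_j)$. Therefore

$$Y_j\geqslant\gamma K^2,\qquad Y_j\geqslant\gamma K^2W(K)/W(k_j).$$

It follows that $S\geqslant W(k_j)Y_j^2\geqslant\gamma^2\chi(K)$. If $B\gamma^{2r}\geqslant\frac12$, equations (12) and (13) give

$$\dot Z\geqslant\frac{B\gamma^{2r-2}S}{2W(K)},\qquad\dot Y_j\geqslant\frac{B\gamma^{2r-1}S}{2W(k_j)}.$$

On the other hand, (7), (8) and (11) give $\dot y_j\leqslant(3A\lambda^{2\beta}+1)S/W(k_j)$. For $B$ large enough this is again a contradiction, and (14) is proved.

On any bounded time interval, $\dot Z\leqslant-Z^2/8$ whenever $Z$ exceeds a threshold that is independent of $Z_1$. As $Z_1\to\infty$, the solutions therefore increase to a finite solution of the differential equation in (12) on $t>-t_0/2$. Taking this limit in (14), and then letting $\varepsilon\to0$, yields (9). Finally,

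$$\frac{d}{dt}\int_1^Z\frac{\chi(\sqrt s)^r}{s^2}\,ds=-\frac14\chi(K)^r+BS^r.$$

The integral is nonnegative, so averaging gives (10). ∎

### 4.2. A bound for all derivatives at once

Let $n_*=1+\beta/2$ and

$$\Lambda(t)=\sup_{n\geqslant n_*,\;1\leqslant m\leqslant\infty}n^{-1/\sigma}\kappa_{n,m}(t).$$

**Theorem 3.** *For every solution and every $r\geqslant1$,*

$$\langle\chi(\Lambda)^r\rangle_T\leqslant C_r\langle S^r\rangle_T+O(T^{-1}).\tag{15}$$

*In particular,*

$$\langle\chi(\Lambda)\rangle_T\leqslant CRe^3+O(T^{-1}),\qquad\langle\Lambda^4\rangle_T\leqslant Ck_d^4+O(T^{-1}).\tag{16}$$

**Remark 1.** When $0<c/a<1$ and $n\geqslant1+\alpha$, the first bound in (16) controls $\langle H_n^{(2+\alpha)/(n+1)}\rangle_T$ by a multiple of $Re^3$. The exponent $2/(n+1)$ in (1) is thus raised. When $W=1$, we have $H_1\leqslant\Lambda^4$. Then (15) shows that every moment of $\Lambda^4$ of order $r\geqslant1$ is comparable to the same moment of $H_1$, up to an additive term of order $(1+Gr)^r$.

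*Proof.* Define $L\geqslant K$ by $\chi(L)=\chi(K)+S$. Since $2n-2\geqslant\beta$, inequality (7) gives

$$\sum_{k_j\leqslant L}k_j^{2n}|u_j|^2\leqslant L^{2n-2}\frac{\Omega}{W(L)}\leqslant L^{2n+2}.$$

For $\zeta_j=k_j/L>1$, the envelope (9) gives $k_j|u_j|\leqslant L^2\exp(-\zeta_j^\sigma)$. Hence

$$\sum_{k_j>L}k_j^{2n}|u_j|^2\leqslant L^{2n+2}\sup_{\zeta>0}\big(\zeta^{2n}\mathrm e^{-2\zeta^\sigma}\big)\sum_{\zeta_j>1}\zeta_j^{-2}\leqslant\frac{L^{2n+2}}{1-\lambda^{-2}}\Big(\frac n{\mathrm e\sigma}\Big)^{2n/\sigma}.$$

Thus $\Lambda\leqslant CL$, so $\chi(\Lambda)\leqslant C(\chi(K)+S)$, and (15) follows from (10). Theorem 1 gives the first bound in (16). The second follows from $\Lambda^4\leqslant k_d^4+\chi(\Lambda)/W(k_d)$. ∎

**Remark 2.** For $1\leqslant n<n_*$, Hölder's inequality gives $\kappa_{n,m}^4\leqslant\max(H_1,\kappa_{n_*,1}^4)$. Moreover, $H_1\leqslant\ell^2E+\Omega/W(\ell)$ for every $\ell>0$. If $c=a$, the choice $\ell=Re^{1/4}$ extends the second bound in (16) to all $n\geqslant1$, which completes the proof of (2). If $0<c/a<1$, the choice $\ell=Re^{1/(2+2\alpha)}$ bounds the remaining orders by $CRe^{2+1/(1+\alpha)}$, which also improves on (1).

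## 5. Comparison with steady cascades

We now show that the estimates are attained. Let $\sigma_0=\log_\lambda\varphi$, so that $\sigma_0=\sigma$ when $\lambda\geqslant\sqrt\varphi$.

**Theorem 4.** *Let $bc\neq0$ and $k_f=k_1$. There is a sequence of steady solutions of (4), forced on the first two shells only, such that*

$$\kappa_{n,m}\geqslant C^{-1}n^{1/\sigma_0}k_d\qquad(n\geqslant1,\ 1\leqslant m\leqslant\infty).\tag{17}$$

*Their Reynolds numbers tend to infinity, with bounded ratios between consecutive terms. If $-1<c/a<0$, only the first shell is forced.*

The solutions are built in the dissipation range and then continued towards the large scales. Put

$$(q,\rho)=(\lambda^4a/c,\;c/a)\quad\text{if }0<c/a<1,\qquad(q,\rho)=(\lambda^4,\;a/c)\quad\text{otherwise.}$$

Then $q\geqslant\lambda^4$, $\rho\leqslant1$ and $\rho\neq-1$. The range $-1<c/a<0$ corresponds to $\rho<-1$. For real $v_j$ and an integer $j_0$, the substitution

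$$u_l=\mathrm i\lambda^4c^{-1}k_l\,v_{l+j_0}\tag{18}$$

turns the steady equation for an unforced shell into

$$v_j=v_{j-1}v_{j-2}-q(1+\rho)v_{j-1}v_{j+1}+q^2\rho\,v_{j+1}v_{j+2}.\tag{19}$$

### 5.1. The dissipation range

**Lemma 1.** *There is $\delta\in(0,\frac14]$ such that, for each $(v_1,v_2)\in(0,\delta]^2$, equations (19) for $j\geqslant3$ have a unique solution with $\sup_j|v_j|\leqslant\delta$. It depends continuously on $(v_1,v_2)$, is positive, and satisfies*

$$\tfrac23v_{j-1}v_{j-2}\leqslant v_j\leqslant2v_{j-1}v_{j-2}\qquad(j\geqslant3).\tag{20}$$

*Proof.* Let $M=1+q|1+\rho|+q^2|\rho|$ and $\delta=1/(4M)$. The right-hand side of (19) is a uniform contraction on the ball of radius $\delta$ in $\ell^\infty$. This gives existence, uniqueness and continuity.

The quantities $m_j=\sup_{i\geqslant j}|v_i|$ satisfy $m_j\leqslant Mm_{j-1}m_{j-2}\leqslant m_{j-1}/4$ for $j\geqslant3$. Hence $m_j=|v_j|$ for $j\geqslant2$, and

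$$|v_j-v_{j-1}v_{j-2}|\leqslant M\delta|v_{j+1}|\leqslant|v_j|/2\qquad(j\geqslant3).$$

Positivity and (20) follow by induction. ∎

Taking logarithms in (20) gives, uniformly for $(v_1,v_2)$ in compact subsets of $(0,\delta]^2$,

$$\exp(-C\varphi^j)\leqslant v_j\leqslant\exp(-\varphi^j/C)\qquad(j\geqslant1).\tag{21}$$

### 5.2. The inertial range

We extend the solution by solving (19) for $v_{j-2}$, with $j=2,1,0,\dots$, for as long as it stays positive. In the variables $z_j=q^{j/3}v_j$ the equation is

$$q^{j/3-1}z_j=z_{j-1}z_{j-2}-(1+\rho)z_{j-1}z_{j+1}+\rho z_{j+1}z_{j+2}.\tag{22}$$

Define

$$D_j=z_{j-1}z_jz_{j+1},\qquad e_j=q^{j/3-1}z_j^2,\qquad\Pi_j=\sum_{i>j}e_i.$$

Multiplying (22) by $z_j$, and then summing, gives

$$e_j=D_{j-1}-(1+\rho)D_j+\rho D_{j+1},\qquad\Pi_j=D_j-\rho D_{j+1}.\tag{23}$$

The ratios $R_j=D_{j-1}/D_j=z_{j-2}/z_{j+1}$ therefore obey

$$R_j=\theta_j+G(R_{j+1}),\qquad G(R)=1+\rho-\frac\rho R,\qquad\theta_j=\frac{e_j}{D_j}=\frac{q^{j/3-1}z_j}{z_{j-1}z_{j+1}}.\tag{24}$$

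We also need an elementary fact. For $0<\omega<1$, the decreasing map $G_\omega(R)=1-\omega+\omega/R$ sends each $R>0$ to a point between $1$ and $1/R$. Its third iterate then does the same:

$$\min(1,1/R)\leqslant G_\omega^3(R)\leqslant\max(1,1/R).\tag{25}$$

**Lemma 2.** *Let $-1<\rho\leqslant1$. The solution with $v_1=v_2=\delta$ extends to a positive solution of (19) on $\mathbb Z$. For $j\leqslant0$, it satisfies $z_j\asymp1$ if $\rho<1$ and $z_j\asymp(1+|j|)^{1/3}$ if $\rho=1$.*

*Proof.* *(i) $0\leqslant\rho\leqslant1$.* Positivity is preserved because $D_{j-1}=\Pi_{j-1}+\rho D_j$. By (20), $R_j\geqslant1$ for large $j$. Since $1\leqslant G(R)\leqslant R$ for $R\geqslant1$, it follows that $R_j\geqslant1$ for all $j$. Thus $z_j$ is bounded below for $j\leqslant0$, and

$$\theta_j\theta_{j-1}=\frac{q^{(2j-7)/3}}{z_{j-2}z_{j+1}}\leqslant Cq^{2j/3}.$$

Using $R_{j-1}\leqslant\theta_{j-1}+R_j$, we obtain

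$$\theta_{j-3}=\frac{\theta_jR_{j-1}}{qR_{j-2}R_j}\leqslant\frac{\theta_j+Cq^{2j/3}}q,$$

whence $\theta_j\leqslant Cq^{j/3}$ for $j\leqslant0$.

If $\rho<1$, then $0\leqslant R_j-1\leqslant\theta_j+\rho(R_{j+1}-1)$. The sum $\sum_{j\leqslant0}(R_j-1)$ converges, and so $z_j\asymp1$.

If $\rho=1$, the number $\bar R=\limsup_{j\to-\infty}R_j$ satisfies $1\leqslant\bar R\leqslant2-1/\bar R$, so $\bar R=1$. Hence $D_j$ grows subexponentially as $j\to-\infty$, and $e_j=\theta_jD_j$ decays exponentially. It follows that $D_j-D_{j+1}=\Pi_j$ converges exponentially to a limit $\Pi>0$. Then $D_j=\Pi|j|+O(1)$ and $R_j=1+|j|^{-1}+O(j^{-2})$, which gives the claim.

*(ii) $\rho=-\tau$ with $0<\tau<1$.* Positivity is immediate from (22). Now $G=G_\tau$. This map is bounded and Lipschitz on $[1-\tau,\infty)$, an interval that contains every $R_j$. Applying (24) three times gives

$$G^3(R_{j+2})-C\theta_j\leqslant R_{j-1}\leqslant G^3(R_{j+2})+C(\theta_{j-1}+\theta_{j+1}).$$

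By (25) and $G^3\geqslant1-\tau$, this implies

$$(1-C\theta_j)\min(z_j,z_{j+3})\leqslant z_{j-3}\leqslant(1+C\theta_{j-1}+C\theta_{j+1})\max(z_j,z_{j+3}).\tag{26}$$

For the lower bound, note that $G(R)\geqslant R^{-\tau}$ by the arithmetic–geometric mean inequality. Thus $z_{j-2}z_{j-1}^\tau\geqslant z_{j+1}z_{j+2}^\tau$, and $z_jz_{j+1}^\tau\geqslant1/C$ for $j\leqslant0$. If $z_j\leqslant1$, it follows that $z_{j\pm1}\geqslant1/C$ and $\theta_j\leqslant Cq^{j/3}$. If $z_j>1$, then $z_{j-3}\geqslant1-\tau$. In either case, with the help of (26),

$$\min(z_{j-3},z_j,1-\tau)\geqslant(1-Cq^{j/3})\min(z_j,z_{j+3},1-\tau).$$

Since $\sum_{j\leqslant0}q^{j/3}<\infty$, the sequence $z_j$ is bounded below for $j\leqslant0$.

For the upper bound, let $M_j=\max_{j\leqslant i\leqslant3}z_i$. By (24) and the lower bound,

$$z_{j-3}=z_jR_{j-1}\leqslant Cq^{j/3}M_{j-2}+C_1z_j,\qquad C_1=G(1-\tau).$$

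If $C_1z_j\leqslant M_{j-2}$, this gives $M_{j-3}\leqslant(1+Cq^{j/3})M_{j-2}$. Otherwise $z_{j\pm1}\leqslant C_1z_j$, so $\theta_{j\pm1}\leqslant Cq^{j/3}$, and (26) gives the same inequality. Hence $M_j$ is bounded. ∎

In the $3D$ range $\rho<-1$ the continuation is unstable, and the starting point must be selected.

**Lemma 3.** *Let $\rho=-\tau<-1$. For every large integer $N$ there are an index $j_0\in\{-N,-N+1\}$ and a solution of (19) on $j\geqslant j_0+2$ with $v_{j_0}=0$ and $v_j>0$ for $j>j_0$. Uniformly in $N$, it satisfies (21) and $z_j\asymp1$ for $j_0<j\leqslant0$.*

*Proof.* *Step 1: existence.* The continuation is given by

$$v_{j-2}=\frac{v_j+\tau q^2v_{j+1}v_{j+2}}{v_{j-1}}-(\tau-1)qv_{j+1}.\tag{27}$$

Say that a point $(v_1,v_2)\in(0,\delta]^2$ *exits at $i$* if $v_i\leqslant0$ and $v_j>0$ for all $j>i$. If $v_i<0$, nearby points also exit at $i$. If $v_i=0$, a nearby point either exits at $i$ or has $v_i$ small and positive. In the latter case (27) makes $v_{i-1}$ large and $v_{i-2}$ negative, so the point exits at $i-2$. The points with an even exit and those with an odd exit therefore form disjoint, relatively open sets.

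For $v_2=\delta$ and small $v_1$, equation (27) makes $v_0$ large and $v_{-1}$ negative. This point exits at $-1$. By uniqueness, the point $(v_2,v_3)$ generates the same sequence shifted by one place, and so exits at $-2$. The segment $\Gamma$ joining these two points is connected. It must therefore contain a point that never exits.

The subset of $\Gamma$ on which $v_j>0$ for all $j\geqslant-N$ is thus open in $\Gamma$, nonempty and proper. Choose a point $P_N$ on its relative boundary. This point exits at some $j_0\geqslant-N$. By the description of nearby points above, $v_{j_0}=0$ and $j_0-2<-N$.

The same description shows that accumulation points of $(P_N)$ never exit. Hence, on each fixed finite set of indices, the $z_j$ are bounded above and away from zero for all large $N$. Since $\Gamma$ is compact, (21) holds uniformly, and $\Pi_j\geqslant e_1\geqslant1/C$ for $j\leqslant0$.

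*Step 2: uniform bounds.* Let $\eta_j=e_j/\Pi_{j-1}$. It is shown in the Appendix that for each $\eta>0$ there is $J$, independent of $N$, such that

$$\eta_j\leqslant\eta\qquad(j_0+2\leqslant j\leqslant-J).\tag{28}$$

By (23), the ratios $s_j=D_j/\Pi_j\in[0,1)$ satisfy

$$s_{j_0+1}=0,\qquad s_{j+1}=\frac{1-s_j}{\tau(1-\eta_{j+1})}.$$

Let $s_*=1/(1+\tau)$ and $\eta\leqslant\frac12$. In the range (28),

$$|s_j-s_*|\leqslant s_*\tau^{j_0+1-j}+2\sum_{i=j_0+2}^j\tau^{i-j}\eta_i.$$

The first term is at most $s_*/\tau$. For small $\eta$, therefore, $s_j$ stays in a fixed compact subset of $(0,1)$. Since $z_{j-1}/z_{j+2}=R_{j+1}=\tau s_j/(1-s_j)$, we obtain

$$\Big|\ln\frac{z_{j-1}}{z_{j+2}}\Big|\leqslant C\tau^{j_0-j}+C\sum_{i=j_0+2}^j\tau^{i-j}\eta_i,\tag{29}$$

with $C$ independent of $\eta$ and $N$.

Summing (29) along each residue class modulo 3 gives $|\ln z_j|\leqslant C_J+C\eta|j|$. Fix $\eta$ small enough that this implies $e_j\leqslant Cq^{j/6}$. Then $\eta_j\leqslant Ce_j$ is summable, uniformly in $N$. Summing (29) once more gives $|\ln z_j|\leqslant C$. ∎

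### 5.3. Proof of Theorem 4

For $\rho<-1$, take the solutions of Lemma 3. For $-1<\rho\leqslant1$, take the solution of Lemma 2 and put $j_0=-N$. Define $u_l$ for $l\geqslant1$ by (18).

The steady equations (4) hold without forcing for $l\geqslant3$. When $\rho<-1$ they also hold without forcing for $l=2$, because $v_{j_0}=0$ matches the boundary condition $u_0=0$. Choose $f_1$ and $f_2$ so that the remaining equations hold. This force is nonzero by the energy balance.

We have $|u_l|\asymp q^{|j_0|/3}(\lambda q^{-1/3})^lz_{l+j_0}$ and $\lambda q^{-1/3}\leqslant\lambda^{-1/3}<1$. By Lemmas 2 and 3 and (21), the energy is comparable to that of the first shell. Thus $Re^3\asymp q^{|j_0|}$ if $\rho<1$, and $Re^3\asymp|j_0|q^{|j_0|}$ if $\rho=1$. In both cases $Re^3\asymp\chi(\lambda^{|j_0|})$, so $k_d\asymp\lambda^{|j_0|}$. Consecutive Reynolds numbers have bounded ratios.

Given $n\geqslant1$, choose $i\geqslant1$ with $\varphi^{i-1}\leqslant n<\varphi^i$ and put $l=|j_0|+i$. By (21),

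$$\kappa_{n,m}^{n+1}\geqslant k_l^n|u_l|=\lambda^4|c|^{-1}k_l^{n+1}v_i\geqslant\mathrm e^{-C(n+1)}k_l^{n+1}.$$

Since $k_l\asymp k_d\lambda^i$ and $\lambda^i>n^{1/\sigma_0}$, this is (17). ∎

## 6. Concluding remarks

Table 1 collects the results.

| Coefficients | Bound on $\langle H_{n,m}^{2/(m(n+1))}\rangle_T$ | Orders | Attained with forcing on |
|---|---|---|---|
| $-1<c/a<0$ | $Cn^{4/\sigma}Re^3$ | $n\geqslant1$ | the first shell |
| $\lvert c\rvert>\lvert a\rvert$ | $Cn^{4/\sigma}Re^3$ | $n\geqslant1$ | the first two shells |
| $c=a$ | $Cn^{4/\sigma}Re^3/\ln Re$ | $n\geqslant1$ | the first two shells |
| $c/a=\lambda^{-2\alpha}$, $\alpha>0$ | $Cn^{4/\sigma}Re^{6/(2+\alpha)}$ | $n\geqslant1+\alpha$ | the first two shells |

*Table 1. Optimal estimates at large $Re$, with $\nu=k_f=1$ and the $O(T^{-1})$ terms omitted. The dependence on $Re$ is attained for all $\lambda>1$, and the dependence on $n$ for $\lambda\geqslant\sqrt\varphi$.*

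For the standard parameters $a=1$, $b=c=-1/2$ and $\lambda=2$, the best constant in (1) is of exact order $n^{4/\sigma}$, with $4/\sigma\approx5.76$. The power $Re^3$ is attained with forcing on the first shell. In particular, the case $n=m=1$ shows that the Doering–Foias bound on the dissipation rate is saturated. For $\alpha=1$, where the second invariant is the enstrophy, $Re^3$ is replaced by $Re^2$ for all $n\geqslant2$. This corresponds to Kraichnan's wavenumber $k_fRe^{1/2}$.

Some questions remain. When $bc=0$ the upper bounds hold, but we have not proved matching lower bounds. For $\lambda<\sqrt\varphi$, the optimal growth in $n$ is only known to lie between $n^{4/\sigma_0}$ and $n^2$. When $0<c/a<1$, we do not know the optimal exponent for $1\leqslant n<1+\alpha$. Finally, Theorem 4 makes no claim about stability. It identifies the best estimates valid for all solutions, and the statistics of typical chaotic solutions are a separate problem.

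## Appendix

We prove (28) by compactness. Suppose it fails. Then there is a sequence of the solutions constructed in Step 1 of Lemma 3, together with indices $j\geqslant j_0+2$, such that $j\to-\infty$ and $e_j>\eta\Pi_{j-1}$. Put

$$x_i=\frac{z_{j+i}}{z_j},\qquad d_i=\frac{D_{j+i}}{e_j},\qquad\varepsilon=\frac{q^{j/3-1}}{z_j}.$$

Since $e_j\geqslant\eta/C$, we have $\varepsilon^2=q^{j-3}/e_j\to0$. Equations (22) and (23) become

$$\varepsilon q^{i/3}x_i+\tau x_{i+1}x_{i+2}=x_{i-1}\big[x_{i-2}+(\tau-1)x_{i+1}\big],\tag{A1}$$

$$d_i+\tau d_{i+1}=\sum_{l>i}q^{l/3}x_l^2\leqslant1/\eta\qquad(i\geqslant-1).\tag{A2}$$

Equation (A1) holds for $i\geqslant0$. It also holds for $i=-1$ unless $j=j_0+2$, in which case $x_{-2}=0$. All terms in it are nonnegative. By (A2), along a subsequence $x_i\to X_i$ and $d_i\to\bar d_i$ for each $i\geqslant0$. The limits satisfy $X_0=1$ and $X_i\to0$ as $i\to\infty$.

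*(a) For $i\geqslant0$, $X_iX_{i+1}=X_iX_{i+2}=0$.* The limit of (A1) at $i+2$ is

$$\tau X_{i+3}X_{i+4}=X_{i+1}\big[X_i+(\tau-1)X_{i+3}\big].$$

If $X_iX_{i+1}>0$, then $X_{i+3}X_{i+4}>0$, and the arithmetic–geometric mean inequality gives $X_{i+3}^{1/\tau}X_{i+4}\geqslant X_i^{1/\tau}X_{i+1}$. Iterating this contradicts $X_i\to0$. Next, (A1) at $i+1$ gives $(\tau-1)X_iX_{i+2}\leqslant\tau X_{i+2}X_{i+3}=0$.

*(b) If $X_i>0$, then $X_{i+3}>0$.* Otherwise $X_{i+1}=X_{i+2}=X_{i+3}=0$. By (A1) at $i+1$,

$$x_ix_{i-1}=\varepsilon q^{(i+1)/3}x_{i+1}+x_{i+2}\big[\tau x_{i+3}-(\tau-1)x_i\big].$$

The bracket is eventually negative, so $x_{i-1}=o(\varepsilon)$. Then (A1) at $i-1$ gives $x_{i-2}\to0$; where that equation is unavailable, $x_{i-2}=0$. Now (A1) at $i$ gives $\varepsilon x_i=o(\varepsilon)$, contradicting $X_i>0$.

*(c) Conclusion.* By (a) and (b), $X_i>0$ exactly when $3$ divides $i$. The definition of $D_j$ gives $X_{3l+3}\bar d_{3l+1}=X_{3l}\bar d_{3l+2}$, and (A2) gives $\bar d_{3l+1}+\tau\bar d_{3l+2}>0$. Hence $\bar d_{3l+1}$ and $\bar d_{3l+2}$ are both positive. The limit of the first identity in (23) is

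$$q^{i/3}X_i^2=\bar d_{i-1}+(\tau-1)\bar d_i-\tau\bar d_{i+1}.$$

Taking $i=3l+2$ shows that $\bar d_{3l+3}>0$ too. The ratios $\mu_i=\bar d_{i+1}/\bar d_i$ therefore satisfy $\mu_i\leqslant G_{1/\tau}(\mu_{i-1})$ for $i\geqslant2$, with equality unless $3$ divides $i$. Since $G_{1/\tau}$ is decreasing, (25) gives

$$\mu_{3l+4}\geqslant G_{1/\tau}^3(\mu_{3l+1})\geqslant\min(1,1/\mu_{3l+1}).$$

But $\mu_{3l+1}=X_{3l+3}/X_{3l}$, so $X_{3l+6}\geqslant\min(X_{3l+3},X_{3l})$ for all $l\geqslant0$. The sequence $X_{3l}$ is then bounded away from zero. This contradicts $X_i\to0$ and proves (28).
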